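# A simpler proof that the super tree property at every $\aleph_n$ is consistent with weak square and a very good scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Unger showed, from infinitely many supercompact cardinals, that the super tree property at every $\aleph_n$, $n\ge2$, is consistent with $\square_{\aleph_\omega,<\aleph_\omega}$, and also with a very good scale at $\aleph_\omega$. We give a short self-contained proof that obtains both conclusions in one model. One square forcing replaces their two forcings. One mixing lemma for a pared-down iteration replaces the analysis of the Cummings–Foreman model on which their proof rests.

## 1. Introduction

Let $\kappa$ be regular and uncountable, and let $\lambda\ge\kappa$ be an ordinal. A *thin $(\kappa,\lambda)$-tree* is a sequence $\langle T_x:x\in P_\kappa\lambda\rangle$, closed under restrictions, with $T_x\subseteq{}^x2$ and $0<|T_x|<\kappa$. A *branch* is a function $b:\lambda\to2$ with $b\restriction x\in T_x$ for all $x$. The *super tree property* $\mathrm{ITP}(\kappa)$ says that for every $\lambda$, every such tree and every choice of $d_x\in T_x$, there is a branch $b$ for which $\{x:b\restriction x=d_x\}$ is stationary.

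Write $\operatorname{acc}(c)=\{\beta>0:\sup(c\cap\beta)=\beta\}$. A *$\square_{\mu,<\mu}$-sequence* assigns to each limit $\alpha<\mu^+$ a nonempty set $\mathcal C_\alpha$ of fewer than $\mu$ clubs of $\alpha$, each of order type at most $\mu$, so that $C\cap\beta\in\mathcal C_\beta$ whenever $C\in\mathcal C_\alpha$ and $\beta\in\operatorname{acc}(C)$. Such a sequence also witnesses $\square^*_\mu$.

A *scale* is a sequence $\langle f_\alpha:\alpha<\aleph_{\omega+1}\rangle$ that is increasing and cofinal in $\prod_n\aleph_n$ under eventual domination $<^*$. A point $\alpha$ of uncountable cofinality is *very good* if for some club $E\subseteq\alpha$ the sequence $\langle f_\beta(n):\beta\in E\rangle$ is strictly increasing for all large $n$.

### Previous results

Building on Mitchell [10] and Abraham [1], Cummings and Foreman [3] forced the tree property at every $\aleph_n$, $n\ge2$, from infinitely many supercompact cardinals. Fontanella [5] and Unger [13] independently showed that $\mathrm{ITP}(\aleph_n)$, in the formulation of Weiß [15], holds in that model for all $n\geq 2$. Hayut and Unger [6] obtained (1) and (2) below in one extension, and (1) and (3) in another.

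**Theorem A.** *If there are infinitely many supercompact cardinals, then some forcing extension satisfies all of the following.*

1. *$\mathrm{ITP}(\aleph_n)$ holds for $2\le n<\omega$.*
2. *$\square_{\aleph_\omega,<\aleph_\omega}$ holds, and hence so does $\square^*_{\aleph_\omega}$.*
3. *There is a scale of length $\aleph_{\omega+1}$ in which every point of uncountable cofinality is very good.*

The proof in [6] is the only one I know of. It first shows that ITP is indestructible in the Cummings–Foreman model, by rerunning the argument of [13] with an additional term forcing and quotient. That argument depends in turn on the structure theory of [3]. The proof then uses a square forcing and a scale forcing, each with its own threading forcing and branch lemma.

### What is new

The contribution is the proof, together with the fact that one model satisfies (1)–(3). We keep the plan of [6] and go through indestructibility, which we prove from scratch.

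**Theorem B.** *If there are infinitely many supercompact cardinals, then there is a forcing extension $W$ in which $2^{\aleph_n}=\aleph_{n+2}$ for all $n$, $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$, and for each $n\ge2$ every $\aleph_n$-directed closed poset forces $\mathrm{ITP}(\aleph_n)$.*

There are three simplifications.

- **No scale forcing.** The principle $\square_{\mu,<\mu}$ alone does not give a very good scale (Levine [9]). It does if the widths $|\mathcal C_\beta|$ are bounded below $\mu$ along each club of the sequence. Adding this requirement to the square forcing costs nothing.
- **One lemma about the iteration.** We remove the Mitchell collapse component from the Cummings–Foreman forcing and write the rest as a single mixed-support iteration. The whole tail is then analysed at once by Lemma 5. The extra directed closed poset is just one more coordinate, so indestructibility needs no separate argument.
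- **One branch lemma.** Lemma 1 covers every forcing that has to be removed, including the threading.

### Background

We use basic facts about products, projections, iterations and lifting embeddings (see [2]), and the following three classical results. No earlier theorem about tree properties is used.

- **Easton's lemma** (see [2]). Let $\chi$ be regular and uncountable, $\mathbb B$ be $\chi$-cc, and $\mathbb U$ be $\chi$-closed. Then $\mathbb B$ remains $\chi$-cc after forcing with $\mathbb U$, and every ${<}\chi$-sequence of ordinals added by $\mathbb B\times\mathbb U$ is added by $\mathbb B$.
- **Laver** [8]. If $\kappa$ is supercompact, there is $\ell:\kappa\to V_\kappa$ such that for every set $x$ and all large $\theta$, some $j:V\to M$ has critical point $\kappa$, $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and $j(\ell)(\kappa)=x$.
- **Solovay** [12]. If $\kappa$ is supercompact and $\lambda\ge\kappa$ is regular, then $\lambda^{<\kappa}=\lambda$.

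Posets may be preorders, and a greatest element $1$ is adjoined when needed. The terms "$\chi$-closed" and "$\chi$-directed closed" refer to families indexed by ordinals below $\chi$. When we compare the sequences in two models, we mean sequences of ordinals.

## 2. The branch lemma

Let $\rho$ be an infinite cardinal. Call a poset $\mathbb Q$ *$\rho$-branching* if the following holds. Whenever $q\in\mathbb Q$ and $F_0,F_1:\mathbb Q\to\mathbb Q$ satisfy $F_e(r)\le r$ for all $r$, there are conditions $q_\sigma\le q$, for $\sigma\in{}^{\le\rho}2$, such that
$$q_\tau\le q_\sigma\ \text{ for }\sigma\subseteq\tau,\qquad q_{\sigma^\frown e}\le F_e(q_\sigma)\ \text{ for }\sigma\in{}^{<\rho}2,\ e<2 .$$
Every $\rho^+$-closed poset is $\rho$-branching.

Part (a) of the next lemma is an argument of Mitchell and Unger (see [14]). Part (b) is Silver's splitting argument.

**Lemma 1.** *Let $\chi$ be regular and uncountable. Let $I\subseteq\mathcal P(\lambda)$ be such that every subset of $\lambda$ of size ${<}\chi$ is contained in a member of $I$, and let $T_x\subseteq{}^x2$ for $x\in I$. Suppose that either*

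*(a) $\mathbb Q\times\mathbb Q$ is $\chi$-cc, or*

*(b) $|T_x|<\chi$ for all $x$, and $\mathbb Q$ is $\rho$-branching for some $\rho<\chi$ with $2^\rho\ge\chi$.*

*Then $\mathbb Q$ adds no new $b:\lambda\to2$ such that $b\restriction x\in T_x$ for all $x\in I$.*

*Proof.* Suppose $q$ forces that $\dot b$ is such a new function. For each $r\le q$ choose $\xi(r)<\lambda$ and $F_0(r),F_1(r)\le r$ with $F_e(r)\Vdash\dot b(\xi(r))=e$. For other $r$ put $F_e(r)=r$.

(a) For $i<\chi$, recursively choose $x_i\in I$ containing $\{\xi(r_k):k<i\}$ and $r_i\le q$ deciding $\dot b\restriction x_i$. If $k<i$ and $r_i\Vdash\dot b(\xi(r_k))=e$, then $F_{1-e}(r_k)$ and $F_{1-e}(r_i)$ are incompatible. So the pairs $(F_0(r_i),F_1(r_i))$ form an antichain of size $\chi$, a contradiction.

(b) We may take $\rho$ least with $2^\rho\ge\chi$, so that $2^{<\rho}<\chi$. Take conditions $q_\sigma$ as in the definition, and $x\in I$ containing $\{\xi(q_\sigma):\sigma\in{}^{<\rho}2\}$. For each $\sigma\in{}^\rho2$, extend $q_\sigma$ to decide $\dot b\restriction x$. This gives $2^\rho$ distinct members of $T_x$, a contradiction. ∎

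**Corollary 2.** *Let $\kappa$ be regular with $\rho<\kappa\le2^\rho$. Let $\mathbb Q$ be $\rho$-branching and add no ${<}\kappa$-sequences. If $\mathrm{ITP}(\kappa)$ holds in an extension by $\mathbb Q$, then it holds in the ground model.*

*Proof.* A thin tree with a choice $\langle d_x\rangle$ remains one in the extension. The branch given there by ITP lies in the ground model by Lemma 1(b). Ground model clubs of $P_\kappa\lambda$ remain club, so $\{x:b\restriction x=d_x\}$ is stationary in the ground model. ∎

## 3. Theorem A from Theorem B

Let $\mu=\aleph_\omega$. Consider sequences $s=\langle\mathcal C_\alpha\rangle$, indexed by the limit ordinals in an initial segment of $\mu^+$, in which $\mathcal C_\alpha$ is a nonempty set of clubs of $\alpha$. For $m\ge1$, an *$m$-thread* of $s$ is a set $c$ of fewer than $\aleph_m$ ordinals such that
$$\beta\in c,\qquad c\cap\beta\in\mathcal C_\beta,\qquad|\mathcal C_\beta|\le\aleph_m\qquad\text{for all }\beta\in\operatorname{acc}(c).$$
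Call $s$ *tame* if for every $\alpha$ and $C\in\mathcal C_\alpha$, the set $C\cup\{\alpha\}$ is an $m$-thread for some $m$. A tame sequence of length $\mu^+$ is a $\square_{\mu,<\mu}$-sequence.

The next lemma adapts the argument of Cummings, Foreman and Magidor [4] for squares of a fixed width below $\mu$.

**Lemma 3.** *If $\mu^{\aleph_0}=\mu^+$ and there is a tame sequence of length $\mu^+$, then clause (3) of Theorem A holds.*

*Proof.* Enumerate $\prod_n\aleph_n$ as $\langle g_\alpha:\alpha<\mu^+\rangle$. Any $\mu$ members of this product have a $<^*$-upper bound. So we can recursively choose $f_\alpha$ that is $<^*$-above $g_\alpha$ and all earlier $f_\beta$. For limit $\alpha$ we also require
$$f_\alpha(n)>f_\beta(n)\quad\text{whenever }\beta\in C\in\mathcal C_\alpha\text{ and }|C|,|\mathcal C_\alpha|<\aleph_n .$$
This is possible because, for each $n$, fewer than $\aleph_n$ ordinals $\beta$ are involved. The result is a scale.

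Suppose $\operatorname{cf}\alpha>\omega$. Pick $C\in\mathcal C_\alpha$ and $m$ such that $C\cup\{\alpha\}$ is an $m$-thread. If $\beta<\gamma$ lie in the club $\operatorname{acc}(C)\cap\alpha$, then $\beta\in C\cap\gamma\in\mathcal C_\gamma$ and $|C\cap\gamma|,|\mathcal C_\gamma|\le\aleph_m$. Hence $f_\beta(n)<f_\gamma(n)$ for all $n>m$. ∎

Let $\mathbb S$ consist of the tame sequences $s$ with a last index $\gamma_s<\mu^+$, ordered by end-extension. Let $\mathbb E_m$ consist of the pairs $(s,c)$ where $s\in\mathbb S$ and $c$ is an $m$-thread of $s$ with $\max c=\gamma_s$, ordered by end-extension in both coordinates. Part (c) below is the splitting construction of [6], carried out a level at a time.

**Lemma 4.**

*(a) $\mathbb E_m$ is $\aleph_m$-directed closed, and $(s,c)\mapsto s$ is a projection onto $\mathbb S$.*

*(b) $\mathbb S$ adds no $\mu$-sequences, and it adds a tame sequence of length $\mu^+$.*

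*(c) If $2^\rho\le\aleph_m$, then $\mathbb S$ forces that the quotient $\mathbb E_m/\mathbb S$ is $\rho$-branching.*

*Proof.* Every $s$ has a proper extension: put the interval $(\gamma_s,\gamma_s+\omega)$ as the only club at $\gamma_s+\omega$. At limits we use the following observation.

> $(*)$ Let $\langle s_i:i<\delta\rangle$ be strictly decreasing, where $\delta<\omega_m$ is a limit ordinal. Take a nonempty family of at most $\aleph_m$ sequences $\langle c_i:i<\delta\rangle$, each making $\langle(s_i,c_i):i<\delta\rangle$ decreasing in $\mathbb E_m$. Extend $\bigcup_i s_i$ to $s$ by placing all the unions $\bigcup_ic_i$ at $\gamma=\sup_i\gamma_{s_i}$. Then $s\in\mathbb S$, and each $(s,\bigcup_ic_i\cup\{\gamma\})$ is a lower bound in $\mathbb E_m$ for the corresponding sequence.

Indeed, each union is a club of $\gamma$ of size ${<}\aleph_m$, and there are at most $\aleph_m$ of them.

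(a) Compatible conditions of $\mathbb E_m$ are comparable, so directed closure follows from $(*)$ for a single sequence. The map is onto because $(s,\{\gamma_s\})\in\mathbb E_m$. It is a projection because $s'\le s$ implies $(s',c\cup\{\gamma_{s'}\})\le(s,c)$.

(b) By (a) for all $m$, any intersection of fewer than $\mu$ dense open subsets of $\mathbb S$ is dense. As $\mu$ is singular, the same holds for $\mu$ many. It follows by induction on $\alpha<\mu^+$ that $\{s:\gamma_s\ge\alpha\}$ is dense.

(c) The quotient consists of the $(s,c)$ with $s$ in the generic filter. Suppose $s_0$ forces that $q=(s,c)$, $\dot F_0$ and $\dot F_1$ are as in the definition of branching. We may assume $s_0\le s$. We build a strictly decreasing sequence $\langle s_i:i\le\rho\rangle$ and conditions $q_\sigma=(s_i,c_\sigma)$ for $\sigma\in{}^i2$. Start with $c_\emptyset=c\cup\{\gamma_{s_0}\}$.

Given stage $i$, use the proof of (b) to find $s_{i+1}<s_i$ that, for all $\sigma\in{}^i2$ and $e<2$, decides $\dot F_e(q_\sigma)$ to be some $(s'_{\sigma,e},c'_{\sigma,e})$ and extends $s'_{\sigma,e}$. Put
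$$c_{\sigma^\frown e}=c'_{\sigma,e}\cup\{\gamma_{s_{i+1}}\}.$$
At a limit $i\le\rho$, apply $(*)$ to the sequences $\langle c_{\sigma\restriction k}:k<i\rangle$ for $\sigma\in{}^i2$. There are at most $2^\rho\le\aleph_m$ of these. Finally, $s_\rho$ forces that the $q_\sigma$ are as required. ∎

*Proof of Theorem A.* Force with $\mathbb S$ over the model $W$ of Theorem B. By Lemma 4(b), this preserves the cardinals up to $\mu^+$ and the stated cardinal arithmetic, and gives (2). Lemma 3 gives (3).

For (1), fix $n\ge2$. By Lemma 4(a) and Theorem B, $\mathrm{ITP}(\aleph_n)$ holds after forcing further with $\mathbb E_n/\mathbb S$. This quotient adds no ${<}\aleph_n$-sequences. It is $\aleph_{n-2}$-branching by Lemma 4(c), since $2^{\aleph_{n-2}}=\aleph_n$. Apply Corollary 2. ∎

## 4. The iteration

Let $\kappa_0=\omega$ and $\kappa_1=\omega_1$. Let $\kappa_2<\kappa_3<\cdots$ be supercompact, with Laver functions $\ell_2,\ell_3,\dots$, and put $\mu=\sup_n\kappa_n$.

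As in [1, 3], we interleave posets guessed by Laver functions with Cohen forcing taken from an earlier model. For related mixed-support iterations and term orderings see [7, 11].

We define $\mathbb P_\alpha$ by recursion on $\alpha\le\mu$. Each coordinate $\beta\in[\omega_1,\mu)$ has a *type* $k<\omega$, a *memory* $\beta^-\le\beta$, and a $\mathbb P_{\beta^-}$-name $\dot{\mathbb Q}_\beta$ for a $\kappa_k$-directed closed poset. For $n\ge1$ and $\kappa_n\le\beta<\kappa_{n+1}$ these are as follows.

| $\beta$ | type | memory | $\dot{\mathbb Q}_\beta$ |
|---|---|---|---|
| successor | $n-1$ | $\kappa_{n-1}$ | $\operatorname{Add}(\kappa_{n-1},1)$ |
| limit | $n$ | $\beta$ | $\ell_{n+1}(\beta)$ if this is a $\mathbb P_\beta$-name for a $\kappa_n$-directed closed poset; trivial otherwise |

A condition in $\mathbb P_\alpha$ is a partial function $p$ on $[\omega_1,\alpha)$ such that:

- for each $k$, fewer than $\kappa_k$ members of $\operatorname{dom}p$ have type $k$;
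- each $p(\beta)$ is a $\mathbb P_{\beta^-}$-name for an element of $\dot{\mathbb Q}_\beta$.

As usual, names are taken of minimal rank up to forced equality, and we read $p(\beta)=1$ outside the domain. Put $q\le p$ if $q\restriction\beta^-\Vdash q(\beta)\le p(\beta)$ for all $\beta$. Restriction to an initial segment is a projection.

Write $G_\alpha$ for the generic filter on $\mathbb P_\alpha$, and set
$$W_n=V[G_{\kappa_n}],\qquad W=V[G_\mu].$$
Thus $W_0=W_1=V$. For $n\ge2$, conditions in $\mathbb P_{\kappa_n}$ have size ${<}\kappa_{n-1}$, and $\mathbb P_\alpha\in V_{\kappa_n}$ for $\alpha<\kappa_n$. So $\mathbb P_{\kappa_n}\subseteq V_{\kappa_n}$, and this poset is $\kappa_n$-cc by the $\Delta$-system lemma.

An *$n$-Cohen poset* is one of the form $\operatorname{Add}(\kappa_n,Y)^{W_n}$ with $Y\in W_n$. The product of two $n$-Cohen posets is $n$-Cohen.

An extension of $V$ has *$\kappa_n$-covering* if the range of each of its ${<}\kappa_n$-sequences is contained in a set that lies in $V$ and has size ${<}\kappa_n$ there. The model $W_n$ has $\kappa_n$-covering by the chain condition.

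### Tails

Fix $n\ge1$ and an interval $[\delta,\eta)$ such that
$$\delta=\kappa_n<\eta\le\mu\qquad\text{or}\qquad\kappa_n\le\delta<\eta=\kappa_{n+1}.$$
When $\delta=\kappa_n$ we also allow $\eta=\mu+1$. In that case $\mu$ is an extra coordinate of type $n$ and memory $\mu$, carrying any name for a $\kappa_n$-directed closed poset.

Let $\Gamma$ be the set of successor ordinals in $[\delta,\eta)\cap\kappa_{n+1}$, and let $\Lambda=[\delta,\eta)\setminus\Gamma$. The table shows that:

- coordinates in $\Gamma$ have type $n-1$ and memory $\kappa_{n-1}<\delta$;
- coordinates in $\Lambda$ have type at least $n$ and memory at least $\delta$.

The *tail* is the set of conditions with domain contained in $[\delta,\eta)$. In $V[G_\delta]$ we give it two orders, where $\Vdash$ refers to $\mathbb P_\eta$:
$$q\le p\iff\exists g\in G_\delta\ \big(g\cup q\Vdash\forall\beta\ q(\beta)\le p(\beta)\big),$$
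$$q\preceq p\iff\exists g\in G_\delta\ \big(g\Vdash\forall\beta\ q(\beta)\le p(\beta)\big).$$
Under $\le$, the tail is the usual presentation of the quotient $\mathbb P_\eta/G_\delta$. Write $q\equiv p$ if $q\le p\le q$. Clearly $q\preceq p$ implies $q\le p$.

Under the term order $\preceq$, the tail is a product $\mathbb B\times\mathbb U$, where $\mathbb B$ consists of the conditions on $\Gamma$ and $\mathbb U$ of those on $\Lambda$. Since the memory on $\Gamma$ is below $\delta$, the relations $q\le a$ and $q\preceq a$ coincide for $a\in\mathbb B$. Evaluating names identifies $\mathbb B$ with the $(n-1)$-Cohen poset $\operatorname{Add}(\kappa_{n-1},\Gamma)^{W_{n-1}}$. Every condition of that poset arises, because $W_{n-1}$ has $\kappa_{n-1}$-covering.

**Lemma 5 (mixing).** *Assume that $V[G_\delta]$ has $\kappa_n$-covering, and work in this model. Let $Z\subseteq\mathbb U$ be $\preceq$-directed of size ${<}\kappa_n$, and let $q$ be in the tail. Then there is $q'$ in the tail, equal to $q$ on $\Gamma$, such that:*

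*(i) $q'\preceq u$ for all $u\in Z$;*

*(ii) if $q\le u$ for all $u\in Z$, then $q'\equiv q$.*

*Consequently $\mathbb U$ is $\kappa_n$-directed closed, and the identity map is a projection from $\mathbb B\times\mathbb U$ onto $\mathbb P_\eta/G_\delta$.*

*Proof.* Cover $Z$ by a set $Z_0\in V$ of fewer than $\kappa_n$ conditions on $\Lambda$, and let $Y$ be the union of their domains. All types in $\Lambda$ are at least $n$, so $Y$ is a permissible domain. Choose a name $\dot Z$ for $Z$ and $g\in G_\delta$ forcing that $\dot Z\subseteq Z_0$ is directed. If the hypothesis of (ii) holds, let $g$ force that too.

Let $\beta\in Y$. Since $\beta^-\ge\delta$, we may regard $\dot Z$ as a $\mathbb P_{\beta^-}$-name. The condition $g$ forces that $\{u(\beta):u\in\dot Z\}$ is a directed subset of $\dot{\mathbb Q}_\beta$ of size ${<}\kappa_n$. Choose a $\mathbb P_{\beta^-}$-name $q'(\beta)$ that, below $g$, denotes

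> $q(\beta)$ if this is a lower bound of that set, and some lower bound otherwise.

Outside $Y$ let $q'$ agree with $q$. For $u\in Z$, any $g'\le g$ in $G_\delta$ forcing $u\in\dot Z$ witnesses $q'\preceq u$. This proves (i).

For (ii), consider any generic filter containing $g\cup q$. For each $u$ in the interpretation of $\dot Z$, the filter contains some $g'$ witnessing $q\le u$, and hence contains $g'\cup q$. So $q(\beta)$ is always a lower bound. Thus $(g\cup q)\restriction\beta^-$ forces $q'(\beta)=q(\beta)$ for every $\beta$. By induction on $\alpha$, the conditions $(g\cup q)\restriction\alpha$ and $(g\cup q')\restriction\alpha$ extend each other. Hence $q'\equiv q$.

Taking $q=\emptyset$ gives the directed closure of $\mathbb U$. For the projection, suppose $q\le a\cup u$ with $a\in\mathbb B$ and $u\in\mathbb U$. Taking $Z=\{u\}$ gives $q'\equiv q$ with $q'\preceq a\cup u$. ∎

**Lemma 6.** *Let $n\ge1$.*

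*(a) Every $(n-1)$-Cohen poset is $\kappa_n$-cc in $W_n$.*

*(b) $W$ has $\kappa_n$-covering. In particular, the assumption of Lemma 5 always holds.*

*(c) Let $N$ be an extension of $W_{n+1}$ by an $n$-Cohen poset. Then $N$ has the same ${<}\kappa_n$-sequences as $W_{n+1}$, and every $(n-1)$-Cohen poset is $\kappa_n$-cc in $N$.*

*(d) In $W$ we have $\kappa_n=\aleph_n$, $2^{\kappa_{n-1}}=\kappa_{n+1}$ and $\mu^{\aleph_0}=\mu^+$.*

*Proof.* (a) The poset is $\kappa_n$-Knaster in $W_{n-1}$ by the $\Delta$-system lemma, since either $n=1$ or $\kappa_n$ is inaccessible there. Now $W_n$ is a $\kappa_n$-cc extension of $W_{n-1}$, and the product of a $\kappa_n$-Knaster poset with a $\kappa_n$-cc poset is $\kappa_n$-cc.

(b) Apply Lemma 5 to $[\kappa_n,\mu)$. By (a) and Easton's lemma, every ${<}\kappa_n$-sequence in $W$ lies in $W_n[G_{\mathbb B}]$, where $G_{\mathbb B}$ is the induced generic filter on $\mathbb B$. This model is a $\kappa_n$-cc extension of $V$.

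(c) Call the $n$-Cohen poset $\mathbb D$, and apply Lemma 5 to $[\kappa_n,\kappa_{n+1})$. Then $N$ is contained in an extension $N'$ of $W_n$ by $\mathbb B\times(\mathbb U\times\mathbb D)$, and $\mathbb U\times\mathbb D$ is $\kappa_n$-closed in $W_n$. By Easton's lemma, all ${<}\kappa_n$-sequences in $N'$ lie in $W_n[G_{\mathbb B}]\subseteq W_{n+1}$.

If $\mathbb A$ is $(n-1)$-Cohen, then $\mathbb B\times\mathbb A$ is $\kappa_n$-cc in $W_n$ by (a), and remains so after $\mathbb U\times\mathbb D$. So $\mathbb A$ is $\kappa_n$-cc in $N'$, and hence in $N$.

(d) Each $\kappa_n$ remains regular by (b). Some embedding $j$ has $j(\ell_{n+1})(\kappa_{n+1})$ equal to a $\mathbb P_{\kappa_{n+1}}$-name for $\operatorname{Col}(\kappa_n,\kappa_{n+1})$. By reflection, $\dot{\mathbb Q}_\beta$ names $\operatorname{Col}(\kappa_n,\beta)$ for unboundedly many $\beta<\kappa_{n+1}$. So $\kappa_{n+1}=\kappa_n^+$ in $W$.

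By the proof of (b), all subsets of $\kappa_{n-1}$ in $W$ lie in $W_n[G_{\mathbb B}]$. The poset $\mathbb B$ adds $\kappa_{n+1}$ of them, and counting nice names in $W_n$ shows that there are no more. Likewise all $\omega$-sequences in $W$ lie in an extension of $V$ by $\operatorname{Add}(\omega,\kappa_2)$. There $\mu^{\aleph_0}=\mu^+$ by Solovay's theorem in $V$ and counting names, so the same holds in $W$. ∎

## 5. Proof of Theorem B

The cardinal arithmetic is Lemma 6(d). Fix $n\ge2$ and put
$$\rho=\kappa_{n-2},\qquad\nu=\kappa_{n-1},\qquad\kappa=\kappa_n,\qquad G=G_\kappa .$$
Note that $2^\rho\ge\kappa$ in $W_n=V[G]$.

Let $W'$ be an extension of $W$ by a $\kappa$-directed closed poset. Put this poset at the extra coordinate $\mu$, and apply Lemma 5 to $[\kappa,\mu+1)$. Then $W'=W_n[K]$, where $K$ is generic for the tail under $\le$. Forcing over $W'$ with the quotient $(K,\preceq)$ gives a generic filter $G_{\mathbb B}\times H$ on $\mathbb B\times\mathbb U$ that generates $K$. Thus
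$$W_n[G_{\mathbb B}]\subseteq W'\subseteq N_0:=W_n[G_{\mathbb B}\times H].$$
By Lemma 6(a) and Easton's lemma, $\kappa$ is regular in $N_0$ and these three models have the same ${<}\kappa$-sequences. By Lemma 6(c), their ${<}\nu$-sequences all lie in $W_n$.

By Corollary 2, the following two claims give $\mathrm{ITP}(\kappa)$ in $W'$.

**Claim 1.** *The quotient $(K,\preceq)$ is $\nu$-closed in $W'$, and hence $\rho$-branching.*

*Proof.* First, any family of fewer than $\nu$ members of $G_{\mathbb B}\times H$ has a lower bound in $G_{\mathbb B}\times H$. Indeed, the family lies in $W_n$. For the $H$-parts use genericity and the closure of $\mathbb U$. For the $G_{\mathbb B}$-parts, take a condition in $G_{\mathbb B}$ that forces them all into the generic filter. It is a lower bound because $\mathbb B$ is separative.

Now let $\langle p_i:i<\gamma\rangle$ be $\preceq$-decreasing in $K$, with $\gamma<\nu$. This sequence lies in $W_n$. Since $G_{\mathbb B}\times H$ generates $K$, the previous paragraph gives $q\in K$ with $q\le p_i$ for all $i$. Apply Lemma 5 to $q$ and $Z=\{p_i\restriction\Lambda:i<\gamma\}$. We get $q'\equiv q$ with $q'\preceq p_i$ for all $i$. As $q'\in K$, it is the required lower bound. ∎

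**Claim 2.** *$\mathrm{ITP}(\kappa)$ holds in $N_0$.*

*Proof.* In $N_0$, let $I=P_\kappa\lambda$, let $T$ be a thin $(\kappa,\lambda)$-tree, and let $d_x\in T_x$ for $x\in I$. Take $\theta\ge\lambda$ with $\mathbb P_{\mu+1},\dot{\mathbb U}\in H(\theta)$, where $\dot{\mathbb U}$ is the $\mathbb P_\kappa$-name for $\mathbb U$. Increasing $\theta$ if necessary, choose $j:V\to M$ with critical point $\kappa$ such that
$$j(\kappa)>\theta,\qquad{}^\theta M\subseteq M,\qquad j(\ell_n)(\kappa)=\dot{\mathbb U}.$$

*Lifting $j$.* The iteration $j(\mathbb P_\kappa)$ begins with $\mathbb P_\kappa*\dot{\mathbb U}$. Apply Lemma 5 in $M[G][H]$, with $n-1$ in place of $n$, to the interval $[\kappa+1,j(\kappa))$. It shows that the rest of $j(\mathbb P_\kappa)$ is a projection of $\mathbb A\times\mathbb R$, where $\mathbb A$ is $(n-2)$-Cohen and $\mathbb R$ is $\nu$-closed. Both descriptions remain true in $W_n[H]$, because the closure of $M$ under $\theta$-sequences persists through forcing of size at most $\theta$.

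The embedding lifts to $W_{n-1}$, since $\mathbb P_\nu$ is small. Conditions of $\mathbb B=\operatorname{Add}(\nu,\Gamma)^{W_{n-1}}$ have size ${<}\nu$, so $j$ only relabels their coordinates. Hence
$$j(\mathbb B)\cong\mathbb B\times\mathbb B',\qquad\text{where }\mathbb B'=\operatorname{Add}(\nu,j(\Gamma)\setminus j[\Gamma])^{W_{n-1}}.$$

Force over $N_0$ with $\mathbb B'$, then $\mathbb R$, then $\mathbb A$, obtaining models
$$N_0\subseteq N_1\subseteq N_2\subseteq N_3 .$$
In $N_3$ we have a filter $G^*$ on $j(\mathbb P_\kappa)$ that is generic over $M$ and extends $G*H$. By the product lemma we also have a filter $G^*_{\mathbb B}\supseteq j[G_{\mathbb B}]$ on $j(\mathbb B)$ that is generic over $M[G^*]$. Lift $j$ to $j:W_n\to M[G^*]$.

The set $j[H]$ lies in $M[G^*]$, since $H$ does and $j\restriction\mathbb P_{\mu+1}\in M$. It is directed and has size ${<}j(\kappa)$ there, so it has a lower bound in $j(\mathbb U)$. Force over $N_3$ below that bound to get a generic $H^*\subseteq j(\mathbb U)$, and lift again to
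$$j:N_0\to M[G^*][G^*_{\mathbb B}\times H^*].$$

*The branch.* Define $b:\lambda\to2$ by
$$b(\xi)=j(d)_{j[\lambda]}(j(\xi)).$$
For $x\in I$ we have $j(x)=j[x]$, and thinness gives $j(T_x)=j[T_x]$. Therefore $j(d)_{j[\lambda]}\restriction j(x)=j(f)$ for some $f\in T_x$, and then $b\restriction x=f$. So $b$ is a branch through $T$. Since $\lambda<j(\kappa)$, Easton's lemma in $M[G^*]$ gives $b\in M[G^*][G^*_{\mathbb B}]\subseteq N_3$.

*The branch lies in $N_0$.* We record two facts.

1. By Lemma 6(c), $W_n[G^*_{\mathbb B}]$ has the same ${<}\nu$-sequences as $W_n$, and $\mathbb A\times\mathbb A$ is $\nu$-cc there. So $\mathbb U$ is still $\nu$-closed there, and then $\mathbb R$ is still $\nu$-closed in $N_1=W_n[G^*_{\mathbb B}][H]$. Consequently $N_2$ has the same ${<}\nu$-sequences as $W_n$, and by Easton's lemma $\mathbb A\times\mathbb A$ is $\nu$-cc in $N_2$.

2. By Lemma 6(a) and Easton's lemma, $\mathbb B\times\mathbb B'\times\mathbb B'$ is $\kappa$-cc in $W_n[H]$. So $\mathbb B'\times\mathbb B'$ is $\kappa$-cc in $N_0$. In particular, in $N_1$ the cardinal $\kappa$ is regular, $2^\rho\ge\kappa$, and every subset of $\lambda$ of size ${<}\kappa$ is contained in a member of $I$.

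Now apply Lemma 1 three times to $\langle T_x:x\in I\rangle$:

- part (a) for $\mathbb A$ over $N_2$, with $\chi=\nu$, gives $b\in N_2$;
- part (b) for $\mathbb R$ over $N_1$, with $\chi=\kappa$, gives $b\in N_1$;
- part (a) for $\mathbb B'$ over $N_0$, with $\chi=\kappa$, gives $b\in N_0$.

*Stationarity.* Let $D\in N_0$ be club in $I$. There is $h:[\lambda]^{<\omega}\to I$ in $N_0$ such that $D$ contains every infinite $x\in I$ closed under $h$. The set $j[\lambda]$ is closed under $j(h)$, so it belongs to $j(D)$. By the definition of $b$,
$$j(b)\restriction j[\lambda]=j(d)_{j[\lambda]}.$$
By elementarity, some $x\in D$ satisfies $b\restriction x=d_x$. ∎

This proves Theorem B, and with it Theorem A.
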